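\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Sharp Test Decides when a Brownian Time Change is Absolutely
Continuous with respect to a One Sided Stable Subordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, through their L\'{e}vy densities, the time changed Brownian
motions whose subordinator is absolutely continuous with respect to the one
sided stable $(\alpha/2)$ subordinator. Madan and Yor established this
property for the CGMY and Meixner processes. For tempered stable processes we
show that it holds exactly when the process is itself equivalent to the
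symmetric $\alpha$ stable process. In larger classes this is false, and we
find the sharp integral test that takes its place. For completely monotone
jumps, a relative error $O(\omega(x))$ in the L\'{e}vy density, with $\omega$
increasing and doubling, forces the property if and only if
$\int_{0}\omega(x)|\log x|^{(1+\alpha)/2}x^{-1-\alpha}dx<\infty$.
\end{abstract}

\section{Introduction}

Many L\'{e}vy models for asset returns are Brownian motions with drift run on
an independent random clock. The variance gamma process (Madan, Carr and Chang
(1998)) and the normal inverse Gaussian process (Barndorff-Nielsen (1998)) are
built in this way. Other models, among them the $CGMY$ process (Carr, Geman,
Madan and Yor (2002)) and the Meixner process (Schoutens and Teugels (1998)),
are specified by a L\'{e}vy density, and the clock has to be recovered from it.
When the clock is absolutely continuous with respect to a stable subordinator,
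expectations may be computed by reweighting stable paths. One would therefore
like to read this property off the L\'{e}vy density of the returns.

Madan and Yor (2006, 2008) computed the $CGMY$ and Meixner clocks and proved
that both have the property. They also showed that absolute continuity passes
from clocks to the time changed processes, and gave a compound Poisson example
in which it does not pass back. The L\'{e}vy densities for which a clock exists
are described in Cont and Tankov (2004). The $CGMY$ clock has since been
studied as a generalized gamma convolution (see Zhang and Zhang (2017)), and Li
and Linetsky (2014) study equivalence of subordinated processes starting from
the asymptotics of their clocks. For tempered stable processes,
Rosi\'{n}ski (2007) settled when the process itself is equivalent to a stable
one. We know of no earlier general result that leads from the process back to
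the absolute continuity of its clock.

We give three such results. Write the L\'{e}vy density as
$ce^{\theta x}q(|x|)|x|^{-1-\alpha}$. Theorem \ref{general} is a necessary and
sufficient condition on $q$, valid for every clock. For clocks with a
decreasing L\'{e}vy density, and many others, it reduces to the finiteness of
one integral of $|q-1|^{2}$ over a complex domain. Theorem \ref{tempered} shows
that for tempered stable processes absolute continuity does pass back to the
clock. It contains both theorems of Madan and Yor.

One would hope for the same converse at least for processes with completely
monotone jumps (Rogers (1983)). Theorem \ref{test} disproves this and finds the
exact loss. In that class $q(x)=1+O(x^{\gamma})$ makes the process equivalent
to a stable process as soon as $\gamma>\alpha/2$, but it forces the same for
the clock only when $\gamma>\alpha$. We obtain the threshold as an integral
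test, with its exact logarithmic factor, on a two parameter scale of classes
running from the tempered stable processes to all subordinated Brownian
motions. The tempered stable classes are the only ones on this scale in which
the converse holds.

The tools are classical. Theorem \ref{general} rests on the Post-Widder
inversion formula (Widder (1941)) and on the Paley-Wiener identity for weighted
Bergman spaces (see Duren, Gallardo-Guti\'{e}rrez and Montes-Rodr\'{\i}guez
(2007)). Theorem \ref{test} is a remainder theorem of Tauberian type (see
Korevaar (2004)), proved with Gaussian windows. A loss of exponent in
continuing completely monotone functions also appears, for a different problem,
in Brown and Grabovsky (2024).

Section 2 collects the facts on L\'{e}vy processes that we need. Section 3
treats a general clock and Section 4 the tempered stable processes. The
integral test is stated and proved in Section 5. Section 6 applies the results
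to particular processes.

\section{Preliminary results on L\'{e}vy processes}

We recall how the L\'{e}vy measure of a clock is related to that of the time
changed process, and how the laws of such processes are compared. Throughout we
fix $0<\alpha<2$ and $c>0$, and we put $a=(1+\alpha)/2$. Subordinators are
nonzero and have no drift, and $\gamma_{s}$ is a gamma variate of shape $s$ and
unit scale. The symbols $\lesssim$ and $\asymp$ denote one sided and two sided
bounds up to constant factors, and $C$ is a constant that may change from line
to line.

\subsection{The tempering function of a subordinated Brownian motion}

Let $T$ be a subordinator with L\'{e}vy measure $\nu$, let $W$ be an
independent Brownian motion, and let
\begin{equation*}
X(t)=\theta T(t)+W(T(t)).
\end{equation*}
Put $\tilde{\nu}(dy)=e^{-\theta^{2}y/2}\nu(dy)$. By Sato (1999), Theorem 30.1,
$X$ has no Gaussian part and has the L\'{e}vy density
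\begin{equation}
k(x)=e^{\theta x}\int_{0}^{\infty}\frac{e^{-x^{2}/2y}}{\sqrt{2\pi y}}
\,\tilde{\nu}(dy)=c\,\frac{e^{\theta x}q(|x|)}{|x|^{1+\alpha}}.  \label{k}
\end{equation}
The second equality defines the \emph{tempering function} $q>0$. The case
$\theta=0$, $q=1$ is the symmetric stable process $\Sigma=W(S)$, where $S$ is
the stable subordinator with L\'{e}vy measure
\begin{equation*}
\nu_{S}(dy)=\frac{K\,dy}{y^{1+\alpha/2}},\qquad
K=\frac{c\sqrt{\pi}}{2^{\alpha/2}\Gamma(a)}.
\end{equation*}

We set $h(w)=q(\sqrt{2w})$ and $\ell(w)=w^{-a}h(w)$. Then (\ref{k}) reads
\begin{equation}
\ell(w)=\frac{1}{K\Gamma(a)}\int_{0}^{\infty}e^{-w/y}y^{-1/2}\,\tilde{\nu}(dy),
\label{ell}
\end{equation}
so $\ell$ and $h$ are holomorphic for $\Re w>0$. Conversely, any L\'{e}vy
density of the form on the right of (\ref{k}) with $\ell$ completely monotone
is that of such a process $X$, and (\ref{ell}) determines $\nu$ (Cont and
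Tankov (2004), Theorem 4.3). When $\nu$ has a density we write $\nu=f\nu_{S}$
and $\tilde{\nu}=\tilde{f}\nu_{S}$, and we have
\begin{equation}
\ell(w)=\frac{1}{\Gamma(a)}\int_{0}^{\infty}e^{-wu}u^{a-1}\tilde{f}(1/u)\,du,
\qquad h(w)=E\big[\tilde{f}(w/\gamma_{a})\big].  \label{mix}
\end{equation}

\subsection{Absolute continuity and singularity}

We write $T\ll S$, $T\sim S$ and $T\perp S$ for absolute continuity,
equivalence and mutual singularity of the laws on every finite time interval.
The following facts are standard (Takahashi (1990), Jacod and Shiryaev (2003),
Theorem IV.4.39). We have $T\ll S$ if and only if $\nu=f\nu_{S}$ with
\begin{equation}
\int_{0}^{\infty}\big(\sqrt{f}-1\big)^{2}d\nu_{S}<\infty.  \label{hell}
\end{equation}
In that case $T\sim S$ if and only if $f>0$ almost everywhere. If
$\nu=f\nu_{S}$ and (\ref{hell}) fails, then $T\perp S$.

The integral over $(1,\infty)$ in (\ref{hell}) is always finite. Since
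$e^{\theta^{2}y/4}-1=O(y)$ at zero, $f$ may be replaced there by $\tilde{f}$.

In the same way, Sato (1999), Theorem 33.1 gives
\begin{equation}
X\sim\Sigma\quad\Longleftrightarrow\quad
\int_{0}^{1}\big(\sqrt{q(x)}-1\big)^{2}\frac{dx}{x^{1+\alpha}}<\infty.
\label{hellX}
\end{equation}
The drift condition of that theorem is automatic. Indeed, by Theorem 30.1 of
Sato and by Tonelli's theorem, the drift of $X$ for truncation at $|x|=1$ is
$\int_{0}^{1}x(k(x)-k(-x))\,dx$.

Finally, as Madan and Yor (2006) showed for $\theta=0$,
\begin{equation}
T\ll S\quad\Longrightarrow\quad X\sim\Sigma.  \label{forward}
\end{equation}
To see this for any $\theta$, apply Jensen's inequality for the convex function
$(\sqrt{\cdot}-1)^{2}$ to (\ref{mix}). It gives
$\int(\sqrt{h}-1)^{2}d\nu_{S}\leq E[\gamma_{a}^{-\alpha/2}]
\int(\sqrt{\tilde{f}}-1)^{2}d\nu_{S}$, and the expectation is finite.

\section{Absolute continuity of a general time change}

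\subsection{The explicit criteria}

We associate with the tempering function the sequence
\begin{equation*}
f_{n}(y)=\frac{\Gamma(a)}{\Gamma(a+n)}(ny)^{a+n}(-1)^{n}\ell^{(n)}(ny),
\qquad n\geq1,
\end{equation*}
and the integrals
\begin{equation*}
J(R)=\int_{0}^{R}\sigma^{\alpha/2-1}\int_{-\infty}^{\infty}
\frac{|h(\sigma+i\tau)-1|^{2}}{|\sigma+i\tau|^{1+\alpha}}\,d\tau\,d\sigma .
\end{equation*}
We call $T$ \emph{regular} if $\nu$ has a density and $y^{-N}\tilde{f}(y)$ is
nonincreasing for some $N\geq0$. Every subordinator with a nonincreasing
L\'{e}vy density is regular.

\begin{theorem}
\label{general}Let $T$ be any subordinator and let $\theta\in\mathbb{R}$.

(a) $T\ll S$ if and only if $\sqrt{f_{n}}-1$ converges in $L^{2}(\nu_{S})$.

(b) If $J(1)<\infty$ then $T\ll S$. Moreover
\begin{equation}
J(\infty)=\frac{2^{1-\alpha/2}\pi\,\Gamma(\alpha/2)}{K\,\Gamma(a)^{2}}
\int_{0}^{\infty}(\tilde{f}-1)^{2}d\nu_{S},  \label{identity}
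\end{equation}
where the right side is read as $\infty$ if $\nu$ has no density.

(c) If $T$ is regular and $J(1)=\infty$, then $T\perp S$.
\end{theorem}

Thus for a regular clock $T\ll S$ if and only if $J(1)<\infty$.

\subsection{Establishing the criteria}

\begin{proof}[Proof of (a)]
Let $\xi_{n}=\gamma_{a+n}/n$. Then $\xi_{n}\rightarrow1$ in probability, and
$E[\xi_{n}]$ and $E[1/\xi_{n}]$ are bounded. Let
$\lambda(ds)=K^{-1}s^{\alpha/2}\tilde{\nu}(ds)$, a measure that integrates
$\min(s,1/s)$. Differentiating (\ref{ell}) we get
\begin{equation}
f_{n}(y)=\frac{1}{\Gamma(a+n)}\int_{0}^{\infty}\Big(\frac{ny}{s}\Big)^{a+n}
e^{-ny/s}\lambda(ds).  \label{fn}
\end{equation}
For a continuous $\phi$ with compact support in $(0,\infty)$ it follows that
\begin{equation*}
\int\phi(y)f_{n}(y)\frac{dy}{y}=\int E[\phi(s\xi_{n})]\,\lambda(ds)
\longrightarrow\int\phi\,d\lambda .
\end{equation*}
The limit is justified by the bound $E|\phi(s\xi_{n})|\lesssim\min(s,1/s)$,
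which comes from Markov's inequality. Suppose that
$\sqrt{f_{n}}-1\rightarrow g-1$ in $L^{2}(\nu_{S})$. Then
$f_{n}\rightarrow g^{2}$ locally in $L^{1}$, so $\lambda(ds)=g(s)^{2}ds/s$. This
says that $\tilde{\nu}=g^{2}\nu_{S}$, and (\ref{hell}) holds.

Conversely let $T\ll S$. Then (\ref{fn}) becomes
$f_{n}(y)=E[\tilde{f}(y/\xi_{n})]$. By (\ref{hell}) the restriction of
$\tilde{f}-1$ to $\{\tilde{f}>4\}$ is in $L^{1}(\nu_{S})$, and its restriction
to $\{\tilde{f}\leq4\}$ is in $L^{2}(\nu_{S})$. For $r=1,2$ the dilations
$g\mapsto g(\cdot/t)$ are strongly continuous on $L^{r}(\nu_{S})$ with norm
$t^{-\alpha/2r}$, and the variables $\xi_{n}^{-\alpha/2r}$ are uniformly
integrable. Hence $f_{n}-\tilde{f}=u_{n}+v_{n}$, where $u_{n}\rightarrow0$ in
$L^{1}(\nu_{S})$ and $v_{n}\rightarrow0$ in $L^{2}(\nu_{S})$.

The set $\{\tilde{f}<1/4\}$ has finite $\nu_{S}$ measure, and on it we use
$(\sqrt{f_{n}}-\sqrt{\tilde{f}})^{2}\leq|u_{n}|+|v_{n}|$. Off this set we use
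\begin{equation*}
\Big(\sqrt{f_{n}}-\sqrt{\tilde{f}}\Big)^{2}\leq
\min\big(|f_{n}-\tilde{f}|,\,4|f_{n}-\tilde{f}|^{2}\big)\leq2|u_{n}|+16v_{n}^{2}.
\end{equation*}
So $\sqrt{f_{n}}-1\rightarrow\sqrt{\tilde{f}}-1$ in $L^{2}(\nu_{S})$.
\end{proof}

\begin{proof}[Proof of (b)]
By (\ref{ell}), for fixed $\sigma>0$ the function
$\tau\mapsto\ell(\sigma+i\tau)-(\sigma+i\tau)^{-a}$ is the Fourier transform of
a finite signed measure in the variable $u=1/y$. If it is square integrable,
that measure has a density, and then so has $\nu$. When $\nu$ has a density,
(\ref{mix}) and Plancherel's theorem give, with both sides possibly infinite,
\begin{equation*}
\int_{-\infty}^{\infty}\frac{|h(\sigma+i\tau)-1|^{2}}{|\sigma+i\tau|^{1+\alpha}}
d\tau=\frac{2\pi}{\Gamma(a)^{2}}\int_{0}^{\infty}e^{-2\sigma u}u^{\alpha-1}
\big(\tilde{f}(1/u)-1\big)^{2}du .
\end{equation*}
Integrating against $\sigma^{\alpha/2-1}d\sigma$ over $(0,\infty)$ yields
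(\ref{identity}). Since
$\int_{0}^{1}\sigma^{\alpha/2-1}e^{-2\sigma u}d\sigma\asymp\min(1,u^{-\alpha/2})$,
we also get
\begin{equation}
J(1)\asymp\int_{0}^{1}(\tilde{f}(y)-1)^{2}\frac{dy}{y^{1+\alpha/2}}
+\int_{1}^{\infty}(\tilde{f}(y)-1)^{2}\frac{dy}{y^{1+\alpha}}.  \label{J1}
\end{equation}
As $|\sqrt{\tilde{f}}-1|\leq|\tilde{f}-1|$, the finiteness of $J(1)$ implies
(\ref{hell}).
\end{proof}

\begin{proof}[Proof of (c)]
It suffices to show that (\ref{hell}) implies $J(1)<\infty$. On $[y/2,y]$ we
have $2^{-N}\tilde{f}(y)\leq\tilde{f}\leq2+2(\sqrt{\tilde{f}}-1)^{2}$. Integrate
this against $\nu_{S}$, which gives the interval a mass proportional to
$y^{-\alpha/2}$. We obtain $\tilde{f}(y)\lesssim1+y^{\alpha/2}$. Hence
$(\tilde{f}-1)^{2}\lesssim(\sqrt{\tilde{f}}-1)^{2}$ on $(0,1]$, while
$(\tilde{f}-1)^{2}y^{-1-\alpha}\lesssim(\tilde{f}+1)y^{-1-\alpha/2}$ on
$(1,\infty)$. Both integrals in (\ref{J1}) are therefore finite.
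\end{proof}

\section{Tempered stable processes as time changed Brownian motions}

We now take
\begin{equation}
q(x)=E\big[e^{-x^{2}Z/2}\big]  \label{qZ}
\end{equation}
for a random variable $0\leq Z<\infty$. This covers every $q$ with $q(0+)=1$
that is a completely monotone function of $x^{p}$ for some $0<p\leq2$. These
are the tempering functions of Rosi\'{n}ski (2007) for $p=1$, of Bianchi,
Rachev, Kim and Fabozzi (2011) for $p=2$, and of Grabchak (2012) for general
$p$. The function $\ell(w)=w^{-a}E[e^{-wZ}]$ is completely monotone, so a clock
exists whenever (\ref{k}) is a L\'{e}vy density.

\begin{theorem}
\label{tempered}Let $X$ have the tempering function (\ref{qZ}). Then
$\nu=f\nu_{S}$ with
\begin{equation}
f(y)=e^{\theta^{2}y/2}E\big[(1-yZ)^{(\alpha-1)/2}\,\mathbf{1}_{yZ<1}\big],
\label{fZ}
\end{equation}
and the following are equivalent:

(i) $T\ll S$;

(ii) $X\sim\Sigma$;

(iii) $\int_{0}^{1}(1-q(x))^{2}x^{-1-\alpha}dx<\infty$;

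(iv) $E[\min(Z,Z')^{\alpha/2}]<\infty$, where $Z'$ is an independent copy of $Z$.

\noindent When they fail, $T\perp S$.
\end{theorem}

Condition (iii) is Rosi\'{n}ski's criterion for (ii). The new implication is
the one that leads to (i).

\medskip

\begin{proof}
The function $w^{-a}E[e^{-wZ}]$ is the Laplace transform of
$E[(u-Z)^{a-1}\mathbf{1}_{Z<u}]/\Gamma(a)$. Comparison with (\ref{mix}) gives
(\ref{fZ}). In particular $T\perp S$ when (i) fails. That (i) implies (ii) is
(\ref{forward}). Since $0<q\leq1$, (ii) and (iii) are equivalent by
(\ref{hellX}).

For $\Re w>0$ we have
\begin{equation*}
|1-h(w)|\leq E[\min(2,|w|Z)]\leq3E\big[1-e^{-|w|Z}\big]=3(1-h(|w|)).
\end{equation*}
Polar coordinates now give
\begin{equation*}
J(\infty)\leq9\int_{-\pi/2}^{\pi/2}(\cos\varphi)^{\alpha/2-1}d\varphi
\int_{0}^{\infty}(1-h(r))^{2}\frac{dr}{r^{1+\alpha/2}}.
\end{equation*}
The last integral is finite exactly under (iii). So (iii) implies (i) by
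Theorem \ref{general}(b). With $s=\alpha/2$, the same integral equals
\begin{equation*}
E\int_{0}^{\infty}(1-e^{-rZ})(1-e^{-rZ'})\frac{dr}{r^{1+s}}
=\frac{\Gamma(1-s)}{s}E\big[Z^{s}+Z'^{s}-(Z+Z')^{s}\big].
\end{equation*}
The expression in brackets lies between $(2-2^{s})\min(Z,Z')^{s}$ and
$\min(Z,Z')^{s}$. Hence (iii) and (iv) are equivalent.
\end{proof}

\section{The sharp integral test}

For $0<p\leq2$ and $0\leq b\leq1+\alpha$, let $\mathcal{C}(p,b)$ be the class
of subordinated Brownian motions for which
\begin{equation*}
q(x)=x^{b}\phi(x^{p})\quad\text{with }\phi\text{ completely monotone.}
\end{equation*}
The classes increase with $p$ and with $b$, and $\mathcal{C}(2,1+\alpha)$
contains all subordinated Brownian motions. The value $b=0$ gives the tempered
stable processes. The class $\mathcal{C}(1,1+\alpha)$ consists of the processes
with completely monotone jumps, for which $k(x)$ and $k(-x)$ are completely
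monotone on $(0,\infty)$. The class $\mathcal{C}(1,\alpha)$ is the Thorin
class, where the same is asked of $xk(x)$ and $xk(-x)$. It contains the Meixner
process, and the $CGMY$ process with $Y=\alpha$.

\subsection{The explicit test}

A \emph{gauge} is a positive nondecreasing function $\omega$ on $(0,1]$ with
$\omega(x)\lesssim\omega(x/2)$. The test is the condition
\begin{equation}
\int_{0}^{1/2}\omega(x)^{2-p}\Big(\log\frac{1}{x}\Big)^{\chi}
\frac{dx}{x^{1+\alpha}}<\infty,\qquad\chi=b-\frac{\alpha+p}{2}.  \label{star}
\end{equation}

\begin{theorem}
\label{test}Let $0<p\leq2$ and $0<b\leq1+\alpha$, and let $\omega$ be a gauge.

(a) Suppose that (\ref{star}) holds. Then $T\sim S$ for every
$X\in\mathcal{C}(p,b)$ with $q=1+O(\omega)$ at zero. More generally, let
$X,X^{\ast}\in\mathcal{C}(p,b)$ have tempering functions that are bounded near
zero and satisfy $q-q^{\ast}=O(\omega)$ there. Then $T\sim S$ if and only if
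$T^{\ast}\sim S$.

(b) Suppose that (\ref{star}) fails. Then there is a symmetric
$X\in\mathcal{C}(p,b)$ with $|q-1|\leq\omega$ on $(0,1]$ such that
$X\sim\Sigma$ and $T\perp S$.
\end{theorem}

For $\omega(x)=x^{\gamma}$ and $p<2$ the threshold is $\gamma=\alpha/(2-p)$.
For $p=2$ no gauge passes the test. By Theorems \ref{tempered} and \ref{test},
the converse of (\ref{forward}) holds throughout $\mathcal{C}(p,b)$ if and only
if $b=0$. (When $b=0$ the function $q$ is monotone, so $X\sim\Sigma$ forces
$q(0+)=1$.) The exponent $\chi$ is $(1+\alpha)/2$ for completely monotone jumps
and $(\alpha-1)/2$ for the Thorin class.

\begin{corollary}
\label{smooth}Suppose that $X$ has completely monotone jumps and that
$q(x)=1+q_{1}x+O(x^{\gamma})$ at zero, with $q_{1}\in\mathbb{R}$ and
$\gamma>\alpha$. Then $T\sim S$. The statement is false for $\gamma=\alpha$,
even if one assumes that $X\sim\Sigma$.
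\end{corollary}

In the proofs we take $p<2$ until the last step, and we put
\begin{equation*}
\beta=p/2\in(0,1),\qquad\delta=b/2\in(0,a],\qquad H(z)=h(e^{-z}).
\end{equation*}
By Bernstein's theorem, $X\in\mathcal{C}(p,b)$ means that
\begin{equation}
H(z)=e^{-\delta z}\int_{[0,\infty)}\exp\big(-re^{-\beta z}\big)\mu(dr)
\label{H}
\end{equation}
for a positive measure $\mu$. This function is holomorphic in the strip
$|\Im z|<\pi/2\beta$.

\subsection{Reduction to a half strip}

For a function $G$ holomorphic in $|\Im z|<\pi/2$ define
\begin{equation*}
\|G\|^{2}=\int_{0}^{\infty}e^{\alpha v/2}\int_{-\pi/2}^{\pi/2}
|G(v+i\varphi)|^{2}(\cos\varphi)^{\alpha/2-1}d\varphi\,dv .
\end{equation*}

\begin{lemma}
\label{local}Let $X\in\mathcal{C}(p,b)$ with $p<2$. Then $T\sim S$ if
$\|H-1\|<\infty$, and $T\perp S$ otherwise.
\end{lemma}

\begin{proof}
Since $w^{\delta-a}$ is a completely monotone function of $w^{\beta}$ and
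$\ell(\infty)=0$, we have
$\ell(w)=\int_{(0,\infty)}e^{-rw^{\beta}}\mu_{1}(dr)$ with $\mu_{1}\geq0$. Put
$\rho=\beta/(1-\beta)$. By Kanter (1975), the variable with Laplace transform
$e^{-w^{\beta}}$ has the law of $V\gamma_{1}^{-1/\rho}$, where $V>0$ is
independent of $\gamma_{1}$. So $u^{a-1}\tilde{f}(1/u)$ is a positive mixture,
over $v>0$, of the functions $u^{-1-\rho}e^{-(v/u)^{\rho}}$. It follows that
$f>0$ and that $y^{-a-\rho}\tilde{f}(y)$ is nonincreasing. Thus $T$ is regular.
By Theorem \ref{general}, $T\sim S$ if $J(1)<\infty$, and $T\perp S$ otherwise.

The substitution $w=e^{-v-i\varphi}$ shows that $\|H-1\|^{2}$ is the
contribution of $|w|<1$ to $J(1)$. We check that the rest of $J(1)$ is finite.
For $\Re w>0$ we have $|\ell(w)|\leq\ell(c_{\beta}|w|)$, with
$c_{\beta}=\cos(\beta\pi/2)^{1/\beta}$. Since $k$ is integrable at infinity,
$\int_{1}^{\infty}\ell(r)r^{-1/2}dr<\infty$. As $\ell$ decreases, this gives
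$\ell(r)\lesssim r^{-1/2}$ for $r\geq1$, and so
$\int_{1}^{\infty}\ell(r)^{2}dr<\infty$. For $|w|\geq1$ the integrand of $J(1)$
is at most
$2\sigma^{\alpha/2-1}(\ell(c_{\beta}\tau_{\ast})^{2}+\tau_{\ast}^{-1-\alpha})$,
where $\tau_{\ast}=\max(1,|\tau|)$. This is integrable over $0<\sigma<1$,
$\tau\in\mathbb{R}$.
\end{proof}

\subsection{Gaussian windows and critical frequencies}

We write $\widehat{G}(\tau)=\int G(v)e^{-i\tau v}dv$ and introduce
\begin{equation*}
\kappa(v)=\frac{\beta}{\Gamma(\delta/\beta)}\exp\big(-\delta v-e^{-\beta v}\big),
\qquad g_{\tau}(v)=e^{-v^{2}/2+i\tau v}.
\end{equation*}
The function $\kappa$ is a probability density with
$\widehat{\kappa}(\xi)=\Gamma((\delta+i\xi)/\beta)/\Gamma(\delta/\beta)$. We
also put
\begin{equation*}
A(\tau)=(1+|\tau|)^{\delta/\beta-1/2}e^{-\pi|\tau|/2\beta},\qquad
\Lambda(\tau)=(1+|\tau|)^{-\alpha/2}e^{\pi|\tau|},
\end{equation*}
and $L(\tau)=\beta^{-1}\log(1+|\tau|)$. Convolution with $\kappa$ damps
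$g_{\tau}$ by the factor $A(\tau)$ and shifts it by $L(\tau)$, in the following
sense.

\begin{lemma}
\label{packet}For each real $\tau$ there is a function $g_{\tau}^{\sharp}$ with
$\kappa\ast g_{\tau}^{\sharp}=g_{\tau}$. Uniformly in $\tau$ and $v$,
\begin{equation*}
|\kappa\ast g_{\tau}(v)|\lesssim A(\tau)e^{-\delta|v+L(\tau)|/2},\qquad
|g_{\tau}^{\sharp}(v)|\lesssim A(\tau)^{-1}e^{-\delta|v-L(\tau)|/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let
\begin{equation*}
G_{\pm}(v)=\frac{1}{\sqrt{2\pi}}\int_{-\infty}^{\infty}
\widehat{\kappa}(\xi)^{\pm1}e^{-(\xi-\tau)^{2}/2}e^{i\xi v}d\xi .
\end{equation*}
For $|\eta|\leq\delta/2$ the function $\widehat{\kappa}(\xi+i\eta)$ has no zeros
or poles, and Stirling's formula gives
$|\widehat{\kappa}(\xi+i\eta)|\asymp A(\xi)e^{-\eta L(\xi)}$. The right side
changes by a factor of at most $e^{C|\xi-\tau|}$ when $\xi$ is replaced by
$\tau$. Moving the contour to $\mathbb{R}+i\eta$ we therefore get
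\begin{equation*}
|G_{\pm}(v)|\lesssim A(\tau)^{\pm1}e^{-\eta(v\pm L(\tau))}.
\end{equation*}
Choose $|\eta|=\delta/2$, with the sign of $v\pm L(\tau)$. Comparing Fourier
transforms shows that $G_{+}=\kappa\ast g_{\tau}$ and
$\kappa\ast G_{-}=g_{\tau}$, so we take $g_{\tau}^{\sharp}=G_{-}$.
\end{proof}

Now let $\varepsilon_{j}=\omega(e^{-j/2})$ for integers $j\geq0$. We have
$\varepsilon_{j+1}\leq\varepsilon_{j}\lesssim\varepsilon_{j+1}$, and so
$\varepsilon_{j}\gtrsim e^{-Cj}$. The test (\ref{star}) is equivalent to
\begin{equation}
\sum_{j\geq1}\varepsilon_{j}^{2-p}j^{\chi}e^{\alpha j/2}<\infty.  \label{series}
\end{equation}

Suppose that also $\varepsilon_{j}\lesssim e^{-j/C}$, as is the case when
(\ref{series}) holds. The function $A$ eventually decreases to zero. For
$j\geq j_{0}$ we may thus define $\tau_{j}\geq1$ as the largest root of
$A(\tau_{j})=\varepsilon_{j}$. The $\tau_{j}$ are nondecreasing and
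$\tau_{j}\asymp j$. Since $A(\tau)^{p}\Lambda(\tau)=(1+|\tau|)^{\chi}$, we have
\begin{equation}
\varepsilon_{j}^{2}\Lambda(\tau_{j})=\varepsilon_{j}^{2-p}(1+\tau_{j})^{\chi}
\asymp\varepsilon_{j}^{2-p}j^{\chi}.  \label{critical}
\end{equation}

\subsection{Sufficiency of the test}

We prove Theorem \ref{test}(a). Condition (\ref{star}) forces $p<2$. The first
assertion is the case $q^{\ast}=1$ of the second. Let $D=H-H^{\ast}$. By Lemma
\ref{local} and the triangle inequality it is enough to show that
$\|D\|<\infty$.

The function $H$ is bounded on $[0,\infty)$, and (\ref{H}) gives
$H(v)\leq H(0)e^{-\delta v}$ for $v\leq0$. It also gives
$|H(v+i\varphi)|\lesssim H(v-\log c_{\beta})$ for $|\varphi|\leq\pi/2$. The same
holds for $H^{\ast}$, so
\begin{equation}
|D(v+i\varphi)|\lesssim1+e^{-\delta v},\qquad|\varphi|\leq\pi/2.  \label{growth}
\end{equation}

For $j\geq0$ put $D_{j}(z)=D(z)e^{-(z-j)^{2}/2}$. By (\ref{growth}) and
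Cauchy's theorem, $v\mapsto D_{j}(v+i\varphi)$ has the Fourier transform
$e^{-\tau\varphi}\widehat{D}_{j}(\tau)$. We have $|D|\lesssim|D_{j}|$ for
$j\leq\Re z\leq j+1$, and
\begin{equation*}
\int_{-\pi/2}^{\pi/2}e^{-2\tau\varphi}(\cos\varphi)^{\alpha/2-1}d\varphi
\lesssim\Lambda(\tau).
\end{equation*}
Plancherel's theorem then yields
\begin{equation}
\|D\|^{2}\lesssim\sum_{j\geq0}e^{\alpha j/2}\int_{-\infty}^{\infty}
|\widehat{D}_{j}(\tau)|^{2}\Lambda(\tau)\,d\tau.  \label{sum}
\end{equation}
We claim that, uniformly in $j\geq0$ and $\tau$,
\begin{equation}
|\widehat{D}_{j}(\tau)|\lesssim\min(\varepsilon_{j},A(\tau)).  \label{two}
\end{equation}

The first bound comes from the gauge. For $v\geq0$ the hypothesis gives
$|D(v)|\lesssim\varepsilon_{\lfloor v\rfloor}$. With (\ref{growth}) and the
doubling property we get $|D(v)|\lesssim\varepsilon_{j}e^{C|v-j|}$ for all real
$v$. Hence $\int|D_{j}(v)|\,dv\lesssim\varepsilon_{j}$.

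The second bound comes from positivity, and we prove it for $H$ and $H^{\ast}$
separately. Write $H=H_{1}+H_{2}$, where $H_{1}$ is the contribution of
$r\leq1$ to (\ref{H}) and $H_{2}$ is that of $r>1$.

The function $H_{1}$ is entire. On the closed strip $|\Im z|\leq\pi/2\beta$ we
have $\Re e^{-\beta z}\geq0$, and $\mu([0,1])$ is finite. So on that strip
\begin{equation*}
|H_{1}(z)|+|H_{1}^{\prime}(z)|\lesssim1+e^{-(\delta+\beta)\Re z}.
\end{equation*}
In the Fourier integral of $H_{1}(v)e^{-(v-j)^{2}/2}$, move the contour to
$\Im z=-\operatorname{sign}(\tau)\pi/2\beta$ and, if $|\tau|\geq1$, integrate by
parts once. The integral is then seen to be
$\lesssim(1+|\tau|)^{-1}e^{-\pi|\tau|/2\beta}\leq A(\tau)$.

For $H_{2}$, the substitution $r=e^{\beta t}$ gives $H_{2}=\kappa\ast m$ with a
positive measure $m$ on $(0,\infty)$. For $t\geq0$ we have
$m([t,t+1])\leq H(t)/\min_{[-1,0]}\kappa$, which is bounded. By Lemma
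\ref{packet},
\begin{equation*}
\Big|\int H_{2}(v)e^{-(v-j)^{2}/2}e^{-i\tau v}dv\Big|
=\Big|\int\kappa\ast g_{\tau}(j-t)\,m(dt)\Big|\lesssim A(\tau).
\end{equation*}
This proves (\ref{two}).

The function $\Lambda$ grows exponentially, while $A^{2}\Lambda$ decays
exponentially because $\beta<1$. So every term of (\ref{sum}) is finite. For
$j\geq j_{0}$, (\ref{two}) and (\ref{critical}) give
\begin{equation*}
\int|\widehat{D}_{j}|^{2}\Lambda\,d\tau\lesssim
\varepsilon_{j}^{2}\int_{0}^{\tau_{j}}\Lambda\,d\tau
+\int_{\tau_{j}}^{\infty}A^{2}\Lambda\,d\tau
\lesssim\varepsilon_{j}^{2}\Lambda(\tau_{j})\asymp\varepsilon_{j}^{2-p}j^{\chi}.
\end{equation*}
Thus (\ref{series}) implies $\|D\|<\infty$, and part (a) is proved.

\medskip

\begin{proof}[Proof of Corollary \ref{smooth}]
We may assume that $\gamma\leq2$. Take $\theta^{\ast}=0$, with
$q^{\ast}(x)=e^{q_{1}x}$ if $q_{1}\leq0$ and $q^{\ast}(x)=1+q_{1}(1-e^{-x})$ if
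$q_{1}>0$. In both cases $q^{\ast}$ is bounded and $x^{-1-\alpha}q^{\ast}(x)$ is
completely monotone. Also $|H^{\ast}(v+i\varphi)-1|\lesssim e^{-v/2}$ for
$v\geq0$, so $\|H^{\ast}-1\|<\infty$ and $T^{\ast}\sim S$. Now apply Theorem
\ref{test}(a) with $p=1$, $b=1+\alpha$ and $\omega(x)=x^{\gamma}$. The last
assertion is Theorem \ref{test}(b), proved next, with $\omega(x)=x^{\alpha}$.
\end{proof}

\subsection{Necessity of the test}

We prove Theorem \ref{test}(b), first for $p<2$. Fix $\gamma$ with
$\alpha/2<\gamma<\alpha/(2-p)$ and replace $\omega$ by the gauge
$\min(\omega(x),x^{\gamma})$. The series (\ref{series}) still diverges. Indeed,
either only finitely many of its terms change, or
$\varepsilon_{j}=e^{-\gamma j/2}$ infinitely often and its terms are unbounded.
We now have $\varepsilon_{j}\leq e^{-\gamma j/2}$, so the $\tau_{j}$ are defined.

For signs $s_{j}=\pm1$ and a small constant $\zeta>0$, put
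\begin{equation*}
Q(z)=\zeta\sum_{j\geq j_{0}}s_{j}\varepsilon_{j}P_{j}(z),\qquad
P_{j}(z)=e^{-(z-j)^{2}/2}\cos(\tau_{j}(z-j)).
\end{equation*}
As $\tau_{j}\asymp j$, the series converges locally uniformly in $\mathbb{C}$.
We take $\theta=0$ and $H=1+Q$, that is, $q(x)=1+Q(\log(2/x^{2}))$.

We first check that this defines a process in $\mathcal{C}(p,b)$. Let
\begin{equation*}
M(t)=\zeta\sum_{j\geq j_{0}}s_{j}\varepsilon_{j}\Re g_{\tau_{j}}^{\sharp}(t-j).
\end{equation*}
Since $\varepsilon_{j}=A(\tau_{j})$, Lemma \ref{packet} gives
$|M(t)|\lesssim\zeta\sum_{j}e^{-\delta|t-t_{j}|/2}$ with
$t_{j}=j+L(\tau_{j})$. The points $t_{j}$ are at least one unit apart. So for
small $\zeta$ we have $|M|\leq1/2$, whatever the signs. By dominated convergence
$H=\kappa\ast(1+M)$ on $\mathbb{R}$. The substitution $r=e^{\beta t}$ turns this
into (\ref{H}) with a positive measure $\mu$. Moreover $1/2\leq q\leq3/2$, so
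(\ref{k}) is a L\'{e}vy density.

Next, the doubling property gives
$|Q(v)|\lesssim\zeta\varepsilon_{\lfloor v\rfloor}$ for $v\geq0$. For small
$\zeta$ it follows that $|q(x)-1|\leq\omega(x)\leq x^{\gamma}$ on $(0,1]$. As
$\gamma>\alpha/2$, (\ref{hellX}) shows that $X\sim\Sigma$.

By Lemma \ref{local} it remains to choose the signs so that $\|Q\|=\infty$. We
use $|\cos(\tau(v+i\varphi))|\geq|\sinh(\tau\varphi)|$ and keep only the region
$j\leq v\leq j+1$, $\pi/2-1/\tau_{j}\leq\varphi\leq\pi/2$. This gives
\begin{equation*}
\|P_{j}\|^{2}\gtrsim e^{\alpha j/2}\tau_{j}^{-\alpha/2}e^{\pi\tau_{j}}
\asymp e^{\alpha j/2}\Lambda(\tau_{j}).
\end{equation*}
By (\ref{critical}) and the divergence of (\ref{series}), we get
$\sum_{j}\varepsilon_{j}^{2}\|P_{j}\|^{2}=\infty$.

Let the signs be independent and symmetric, and let $U_{R}$ be the part of the
integral $\|Q\|^{2}$ over $0<v<R$. Orthogonality of the signs gives
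$E[U_{R}]\rightarrow\infty$ as $R\rightarrow\infty$. Expanding the square gives
$E[U_{R}^{2}]\leq3E[U_{R}]^{2}$. By the Paley-Zygmund inequality,
\begin{equation*}
P\big(\|Q\|^{2}\geq E[U_{R}]/2\big)\geq P\big(U_{R}\geq E[U_{R}]/2\big)\geq1/12
\end{equation*}
for every $R$. Hence $\|Q\|=\infty$ with probability at least $1/12$, and any
such choice of signs gives $T\perp S$.

Finally let $p=2$. A gauge is bounded below by a multiple of a power of $x$, so
(\ref{star}) fails for some $p'<2$ close to $2$. The process just constructed
for $p'$ lies in $\mathcal{C}(p',b)\subset\mathcal{C}(2,b)$. This completes the
proof of Theorem \ref{test}.

\section{Results for particular processes}

\subsection{The CGMY and Meixner processes}

The $CGMY$ process has $\alpha=Y$, $\theta=(G-M)/2$ and $q(x)=e^{-Bx}$ with
$B=(G+M)/2$. Since $1-q(x)=O(x)$, condition (iii) of Theorem \ref{tempered}
holds for all $0<Y<2$. More generally, for $q(x)=\exp(-Bx^{p})$ with $B>0$ and
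$0<p\leq2$, we get $T\ll S$ if $p>\alpha/2$ and $T\perp S$ if $p\leq\alpha/2$.

The Meixner process has $\alpha=1$ and $q(x)=\lambda x/\sinh(\lambda x)$, with
$|\theta|<\lambda$. As in Madan and Yor (2006), this is (\ref{qZ}) with $Z$ the
hitting time of $\lambda$ by a three dimensional Bessel process. Here
$1-q(x)=O(x^{2})$, so $T\ll S$, and (\ref{fZ}) reads
\begin{equation*}
f(y)=e^{\theta^{2}y/2}P(Z<1/y)=1+\frac{\theta^{2}y}{2}+O(y^{2}).
\end{equation*}
The 2006 preprint has the opposite sign in the exponential. The sign does not
affect absolute continuity, but it does affect simulation. For $\theta\neq0$ we
have $f>1$ near zero, so $T$ cannot be obtained just by deleting jumps of $S$.

\subsection{Generalized $z$ processes}

The processes of Grigelionis (2001) have $\alpha=1$ and
\begin{equation*}
q(x)=\frac{\lambda xe^{-Bx}}{1-e^{-\lambda x}},\qquad\lambda>0,\quad B>|\theta|.
\end{equation*}
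For $B<\lambda/2$ this function increases near zero, so Theorem \ref{tempered}
does not apply. However
$x^{-2}q(x)=\lambda x^{-1}\sum_{n\geq0}e^{-(B+n\lambda)x}$ is completely
monotone, and $q$ is smooth at zero. Corollary \ref{smooth} gives $T\sim S$ for
all values of the parameters.

\subsection{An explicit singular clock}

In the largest class there is a counterexample in closed form. Let $\theta=0$
and $q(x)=1+e^{-2/x^{2}}$. Then $X$ is the stable process $\Sigma$ plus an
independent compound Poisson process, and $X\sim\Sigma$. With $J_{a-1}$ the
Bessel function, Weber's integral (Lebedev (1972), Chapter 5) is
\begin{equation*}
\int_{0}^{\infty}e^{-wu}u^{(a-1)/2}J_{a-1}(2\sqrt{u})\,du=w^{-a}e^{-1/w}.
\end{equation*}
So (\ref{mix}) holds with
\begin{equation*}
f(y)=1+\Gamma(a)\,y^{(a-1)/2}J_{a-1}(2/\sqrt{y}).
\end{equation*}
Since $a-1>-1/2$, Poisson's integral for $J_{a-1}$ shows that $0<f<2$. Thus $X$
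is a subordinated Brownian motion and $\nu$ is equivalent to $\nu_{S}$. As
$y\rightarrow0$,
\begin{equation*}
(f(y)-1)^{2}=\frac{\Gamma(a)^{2}}{\pi}\,y^{\alpha/2}
\Big(\cos^{2}\Big(\frac{2}{\sqrt{y}}-\frac{\pi\alpha}{4}\Big)+O(\sqrt{y})\Big).
\end{equation*}
The integral (\ref{hell}) therefore diverges logarithmically. Hence $T\perp S$,
although $q-1$ vanishes to infinite order at zero.

\end{document}
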